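\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}
\title{Rescattering and T Odd Asymmetries in $J/\Psi$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decay $J/\Psi\to\gamma l^+l^-$ has been proposed as a test of time
reversal, with a standard model background attributed to the Z width. We
derive the T odd part of the fully differential distribution from unitarity,
keeping every cut at the first nonvanishing order, for massless leptons and
at lowest order in the color singlet model. The Z width does not contribute
at first order in $G_F$. The parity violating asymmetry comes instead from
vacuum polarization, Compton rescattering and $\gamma\gamma\to l^+l^-$.
It is $-1.8\cdot10^{-11}$ per $J/\Psi$, opposite in sign to the earlier
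value. The two photon cut also produces a parity conserving T odd asymmetry
when the electron beam is polarized. This one is about 7000 times larger.
Both asymmetries are CP even and receive no first order contribution from a
charm quark electric dipole moment.
\end{abstract}

\section{Introduction}

The proposed Super Tau-Charm Facility would produce some $3.4\cdot10^{12}$
$J/\Psi$ per year, and a polarized electron beam is a possible upgrade
\cite{STCF}. Very small triple product correlations would then be measurable.
Such correlations are called T odd because they change sign when momenta and
spins are reversed. Final state phases produce them even if the Lagrangian
conserves T, so these phases must be known before a signal can be interpreted.

Clavelli, Gajdosik and Perevalova \cite{CGP} studied a T odd correlation in
$J/\Psi\to\gamma l^+l^-$. They neglected rescattering, took the phase from a
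constant width in the Z propagator, and found an asymmetry of
$1.617\cdot10^{-11}$ per $J/\Psi$. They offered it as the background to a
search for a charm quark electric dipole moment, whose effect they left open.
We know of no later calculation of T odd effects in this channel. Dipole
moment effects have been considered in $J/\Psi\to\gamma\phi\phi$ \cite{Ma},
and QCD corrections to quarkonium decays into $l^+l^-\gamma$ in \cite{HH}.
Electromagnetic rescattering is known to give T odd terms in orthopositronium
decay \cite{BLMN} and in radiative beta decay \cite{GH}. It gives none at one
loop when a pointlike current creates massless particles \cite{KS,BDS}.

The $J/\Psi$ escapes this last result because photons can also be emitted
from the charm quark line. Here we calculate all the resulting phases at
leading order. We use the same model as \cite{CGP}, which is of order zero in
$\alpha_s$ and in the quark velocity, and we treat $e,\mu,u,d,s$ as free
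massless fermions. The T odd distribution has a parity violating part of
relative order $\alpha G_FM^2$, which replaces the result of \cite{CGP}. It
also has a parity conserving part of relative order $\alpha$, which appears
not to have been noticed.

Section 2 gives the tree amplitudes and section 3 the absorptive parts.
In section 4 we obtain the T odd distribution, integrate the two asymmetries
and discuss the dipole moment. Section 5 contains conclusions and the limits
of the calculation. The phase space integrals are in an appendix.

\section{Standard Model amplitudes for $J/\Psi\to$ photon plus lepton pair}

Let $P,p_1,p_2,p_3$ be the momenta of the $J/\Psi$, $l^-$, $l^+$ and photon.
We use units in which the $J/\Psi$ mass $M$ is 1 and put
\begin{equation}
s=2p_1\!\cdot p_2,\quad t=2p_1\!\cdot p_3,\quad u=2p_2\!\cdot p_3,\quad
x=t+u=1-s,\quad g=\sqrt{stu}.
\end{equation}
In the $J/\Psi$ rest frame $x_i=2E_i$, so that $x_1=1-u$, $x_2=1-t$, $x_3=x$.
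The unit normal to the decay plane is defined by
$\vec p_1\times\vec p_2=g\hat n/2$.

Our spinors are $|i\ra=u_R(p_i)$ and $|i]=u_L(p_i)$, with
$2p_i\!\cdot p_j=\la ij\ra[ji]$ and $[ji]=\la ij\ra^*$. An outgoing photon has
$\epsilon^+_\mu=\la r|\gamma_\mu|k]/(\sqrt2\la rk\ra)$ or
$\epsilon^-=\epsilon^{+*}$. The matrix $\phi=\slashed k\slashed\epsilon$ is then
$\phi^+=-\sqrt2\,|k][k|$ or $\phi^-=\sqrt2\,|k\ra\la k|$.
A $J/\Psi$ with spin $+1$ along the unit vector $\hat a$ is described by
\begin{equation}
\epsilon_\mu=\la a|\gamma_\mu|b]/\sqrt2,\qquad
p_{a,b}=(1,\pm\hat a)/2,\qquad |b]=\slashed P|a\ra .
\end{equation}
In $e^+e^-$ annihilation with electron polarization $P_e$, the spin is
$\pm1$ along the electron direction with probabilities $(1\pm P_e)/2$.

The color singlet model \cite{CSM} closes the charm line with the factor
$F_W=\frac14f_V(\slashed P+1)\slashed\epsilon$, where $f_V^2=12|\Psi(0)|^2/M$.
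The leptonic width is $\Gamma_{ll}=4\pi\alpha^2e_q^2f_V^2/3$, with $e_q=2/3$.
Z exchange gives the interaction
\begin{equation}
{\cal L}=-\sqrt2G_F\,\bar c\gamma^\mu(v_c-I_{3c}\gamma_5)c\;
\bar f\gamma_\mu(v_f-I_{3f}\gamma_5)f,\qquad v_f=I_{3f}-2e_f\sin^2\theta_W .
\end{equation}
Its parity conserving terms are negligible next to photon exchange. The
parity violating terms enter through
\begin{equation}
\kappa=\frac{\sqrt2G_FM^2}{4\pi\alpha},\qquad
\beta=-\frac{\kappa v_c}{2e_q},\qquad \eta=\kappa v_l .
\end{equation}
Here $\beta$ comes from the axial lepton coupling and $\eta$ from the axial
charm coupling.

It is enough to calculate the helicity configuration $(1^-,2^+,3^+)$, since
the other three follow from C and P. For radiation from the leptons we choose
$r=p_1$, and only emission from the $l^+$ remains. The amplitude is
$N(1+\beta)B$, where
\begin{equation}
N=2e^3e_qf_V,\qquad
B=-\frac{\la1|\slashed\epsilon(\slashed p_2+\slashed p_3)\slashed\epsilon_3|2]}{2u}
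=\frac{\la1a\ra^2}{\la13\ra\la32\ra}.
\end{equation}
Radiation from the charm line requires the axial charm current, by C
invariance. With $L^\mu=\la1|\gamma^\mu|2]$ its amplitude is
\begin{equation}
\sqrt2G_FI_{3c}v_l\,\frac{e\,e_q}{P\cdot p_3}\,
{\rm Tr}\big[F_W\{\slashed L\gamma_5,\phi_3\}\big]=N\eta Z,\qquad
Z=\frac{[3b]\la a1\ra[23]}{x}.
\end{equation}
These are the two sets of graphs in \cite{CGP}.

We also need the decay into three photons. In the gauge $P\cdot\epsilon_i=0$
it is
\begin{equation}
{\cal M}_{3\gamma}=-e^3e_q^3\sum_{\rm perm}
\frac{{\rm Tr}[F_W\phi_k\slashed\epsilon_j\phi_i]}{P\cdot p_i\;P\cdot p_k}.
\end{equation}
A trace vanishes unless photons $i$ and $k$ have opposite helicities. For
$(4^-,5^+,3^+)$ we have
${\rm Tr}[\phi_5\slashed\epsilon_3\phi_4\slashed\epsilon]
=-4\la45\ra[b5]\la4a\ra[35]^2/x_3$. Adding the reversed order and the terms
with $3\leftrightarrow5$ gives
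\begin{equation}
{\cal M}_{3\gamma}=-4Ne_q^2\,\frac{\la4a\ra^2[35]^2}{x_3x_4x_5}.
\label{3g}
\end{equation}
This reproduces the Ore--Powell rate \cite{OP},
$\Gamma_{3\gamma}/\Gamma_{ll}=4\alpha e_q^4(\pi^2-9)/3\pi$.

Every amplitude below is $B$ times a quadratic polynomial in
\begin{equation}
\zeta=\la13\ra[32]\la2a\ra/\la1a\ra ,
\end{equation}
with coefficients that depend only on $t$ and $u$. For example,
$\la13\ra[3b]=(t+\zeta)\la1a\ra$ and $\la1a\ra^2[32]/\la13\ra=-uB$ imply
\begin{equation}
Z=-u(t+\zeta)B/x .
\end{equation}
Define $a_n=\hat a\cdot\hat n$, $X_i=x_i-2\hat a\cdot\vec p_i$ and
$Y=uX_1+tX_2-sX_3$. The trace for $\la13\ra[32]\la2a\ra[a1]$ gives
\begin{equation}
|B|^2=\frac{X_1^2}{4tu},\qquad
\zeta=\frac{Y+2ig\,a_n}{2X_1},\qquad |\zeta|^2=tu\,\frac{X_2}{X_1}.
\label{zeta}
\end{equation}
Reversing $a_n$ conjugates $\zeta$. Terms odd in $a_n$, which are the T odd
terms, therefore require relative phases among the coefficients of the
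polynomial. With $W=\sum|{\cal M}|^2/N^2$ the decay distribution is
\begin{equation}
d\Gamma=\Gamma_{ll}\,\frac{3\alpha}{4\pi}\,W\,dt\,du\,\frac{d\Omega_a}{4\pi}.
\label{rate}
\end{equation}
As a check, the angular average of the $|B|^2$ terms gives the familiar
$d\Gamma/\Gamma_{ll}=(\alpha/2\pi)(x_1^2+x_2^2)\,dt\,du/tu$.

\section{Absorptive parts}

Unitarity and T invariance give the one loop absorptive part as
\begin{equation}
{\rm Abs}\,{\cal M}=\frac12\sum_n\int d\Phi_n\,
T(n\to\gamma l^+l^-)\,{\cal M}(J/\Psi\to n),
\label{unit}
\end{equation}
with tree amplitudes on the right. It first appears at orders $e^5$ and
$G_Fe^3$. The Z width is not among these terms. The imaginary part of the
inverse Z propagator is of order $q^2\Gamma_Z/M_Z$, and reaches $M_Z\Gamma_Z$
only near the pole \cite{Bardin}. At $q^2\le M^2$ the resulting phase is at
most of order $(M/M_Z)^2\Gamma_Z/M_Z$, and its effect is of second order in
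$G_F$.

At orders $e^5$ and $G_Fe^3$ the possible states are $n=f\bar f$,
$\gamma f\bar f$ and $\gamma\gamma\gamma$, where $f$ is a light charged
fermion. Sorting the terms of (\ref{unit}) by the way the $c\bar c$ pair
annihilates, we have the following complete list.
\begin{enumerate}
\item[(a)] Annihilation at a single vertex, with $n=f\bar f$ or $\gamma f\bar f$.
\item[(b)] Annihilation into $\gamma f\bar f$ through the axial charm current,
followed by $f\bar f\to l^+l^-$.
\item[(c)] The same with $f=l$, followed by $\gamma l^\pm\to\gamma l^\pm$.
\item[(d)] Annihilation into three photons, followed by $\gamma\gamma\to l^+l^-$.
\end{enumerate}

For class (a) we use the scaling argument of \cite{KS,BDS} (see also
\cite{CW}). These graphs are matrix elements of a local current between the
vacuum and massless particles, and all their invariants are timelike. Loops of
heavier fermions are below threshold and real. In $4-2\varepsilon$ dimensions a
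massless one loop graph is $e^{i\pi\varepsilon}$ times an expression with real
coefficient functions. Its absorptive part is thus $\pi\varepsilon$ times its
pole terms.

The infrared poles are
$-(\alpha/2\pi)(\varepsilon^{-2}+\frac32\varepsilon^{-1})(\mu^2/s)^\varepsilon$
times the tree amplitude \cite{Catani}. The lepton vertex correction in class
(b) has the same poles. Hence $B$ and $Z$ acquire the same Coulomb phase, which
drops out of the rate. The ultraviolet poles renormalize the photon propagator
and the contact couplings of the vector charm current to the leptons. They
multiply $B$. The triangle graphs with one axial vertex have no poles and so
no absorptive part. At order $G_F$ a phase multiplying $B$ has no T odd effect.
All that remains of class (a) is the vacuum polarization factor
\begin{equation}
B\to B\,(1-i\alpha R/3),\qquad R=\sum_fN_fe_f^2 ,
\end{equation}
where $N_f$ counts colors.

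The rest of class (b) is the annihilation $f\bar f\to\gamma^*\to l^+l^-$. It
changes the coefficient of $Z$ by
\begin{equation}
v_l\to v_l+\frac{i\alpha}{3}\sum_fN_fe_f\tilde v_f .
\end{equation}
Here $\tilde v_f=v_f$ except for $f=d,s$. For these, W exchange adds
$|V_{cf}|^2/3$ after a Fierz transformation and the color singlet projection.
Dividing out the phase of $B$, we find $\eta\to\eta+i\rho$ with
\begin{equation}
\rho=\frac{\alpha\kappa}{3}\sum_fN_fe_f(\tilde v_f+v_le_f)
=\frac{\alpha\kappa}{3}\Big[\sum_fN_fe_f\big(I_{3f}-\tfrac12e_f\big)-\frac13\Big]
=\frac{2\alpha\kappa}{9}.
\label{rho}
\end{equation}
In the last sum each lepton gives zero and each quark gives $1/3$. We have set
$|V_{cd}|^2+|V_{cs}|^2=1$. Note that $\rho$ does not contain the small factor
$v_l$.

For classes (c) and (d) we describe the intermediate pair by a rotation of the
spinors of the final pair $(i,j)$, as in \cite{CW}:
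\begin{equation}
|i'\ra=c(|i\ra+z|j\ra),\qquad |j'\ra=c(|j\ra-\bar z|i\ra),\qquad
c=(1+|z|^2)^{-1/2}.
\end{equation}
Then $\frac12d\Phi_2=c^4d^2z/16\pi^2$. After the denominators are combined with
a Feynman parameter $\xi$, they take the form $H=h|z-z_0|^2+\Delta/h$. For a
polynomial $p(z)$ of degree less than $2n-2$, averaging on circles around $z_0$
gives
\begin{align}
\int\frac{d^2z}{\pi}\frac{p(z)}{H^n}&=\frac{h^{n-2}\,p(z_0)}{(n-1)\Delta^{n-1}},
\label{m1}\\
\int\frac{d^2z}{\pi}\frac{1}{zH^n}&=\frac{1}{(n-1)z_0}
\left[\frac{h^{n-2}}{\Delta^{n-1}}-\frac{1}{h\,H(0)^{n-1}}\right].
\label{m2}
\end{align}
The second formula holds because $1/z$ averages to $1/z_0$ on circles that do
not enclose the origin, and to zero on those that do.

Massless Compton scattering conserves both helicities. Its amplitude is
$-2e^2c$ for the pair $(1^-,3^+)$ and $-2e^2/c$ for $(2^+,3^+)$. Class (c) is
therefore $-\frac12\alpha N\eta\,(I_{13}+I_{23})$, where
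\begin{align}
I_{13}&=\int\frac{d^2z}{\pi}\,
\frac{([3b]-z[1b])(\la a1\ra+z\la a3\ra)([23]-z[21])}
{(1+|z|^2)^3\,\big\{t(1+|z|^2)+|[23]-z[21]|^2\big\}},\\
I_{23}&=\int\frac{d^2z}{\pi}\,
\frac{([3b]-z[2b])\la a1\ra[23]}
{(1+|z|^2)\,\big\{u(1+|z|^2)+|[13]-z[12]|^2\big\}}.
\end{align}
Write $\Delta_w=1-\xi(1-w)$ for $w=s,t,u$, and give weight $\xi$ to the factor
in braces. In $I_{13}$ we have $h=1-\xi u$, $\Delta=\Delta_t$ and
$z_0=\xi[23]\la12\ra/h$. By the Schouten identity the three numerator factors
at $z_0$ are
\begin{equation}
\frac{\la1a\ra}{\la13\ra}\frac{t+(1-\xi)\zeta}{h},\qquad
\la a1\ra\frac{1-\xi\zeta}{h},\qquad [23]\frac{\Delta_t}{h}.
\end{equation}
In $I_{23}$ we have $h=1-\xi t$ and $\Delta=\Delta_u$, and the first factor is
$\la1a\ra(\zeta+(1-\xi)t)/(\la13\ra h)$. Eq.~(\ref{m1}) then gives
$I_{13}+I_{23}=-uB\,C(\zeta)$ with
\begin{equation}
C(\zeta)=\int_0^1d\xi\left[
\frac{(1-\xi)^2(1-\xi\zeta)(t+(1-\xi)\zeta)}{(1-\xi u)\Delta_t^2}
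+\frac{\zeta+(1-\xi)t}{(1-\xi t)\Delta_u}\right].
\end{equation}
We shall need the coefficients of $\zeta$ and $\zeta^2$,
\begin{align}
C_1&=\frac1s\ln\frac{1-t}{u}
+\int_0^1d\xi\,\frac{(1-\xi)^2(1-\xi-\xi t)}{(1-\xi u)\Delta_t^2},\\
C_2&=-\int_0^1d\xi\,\frac{\xi(1-\xi)^3}{(1-\xi u)\Delta_t^2}.
\end{align}

In class (d) only photons of opposite helicity annihilate into massless
leptons. The two helicity assignments cancel the factor $1/2$ for identical
photons. Taking $4=1'$ and $5=2'$, we have
\begin{equation}
T(4^-5^+\to1^-2^+)=2e^2\frac{\la51\ra[42]}{\la14\ra[51]}=\frac{2e^2}{z}.
\end{equation}
We insert (\ref{3g}) and use $x_4+x_5=1+s$. Class (d) becomes
$-2\alpha Ne_q^2(I_4+I_5)/(1-s^2)$, with
\begin{equation}
I_j=\int\frac{d^2z}{\pi}\,
\frac{(\la1a\ra+z\la2a\ra)^2([32]-z[31])^2}{z\,(1+|z|^2)^3D_j},
\end{equation}
\begin{equation}
D_4=1+|z|^2-|[32]-z[31]|^2,\qquad D_5=s(1+|z|^2)+|[32]-z[31]|^2 .
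\end{equation}
Both integrals have $\Delta=\Delta_s$. For $I_5$ we find $h=1-\xi u$,
$H(0)=1-\xi t$ and $z_0=\xi\la13\ra[32]/h$. For $I_4$ we find $h=1-\xi t$,
$H(0)=1-\xi u$ and $z_0=-\xi\la13\ra[32]/h$. Separating the pole at $z=0$ and
using (\ref{m1}) and (\ref{m2}), we obtain $I_4+I_5=-uB\,G(\zeta)$ with
\begin{align}
G(\zeta)=\int_0^1d\xi\,\frac{(1-\xi)^2}{\xi}\bigg[&
\frac{(1-\xi u+\xi\zeta)^2}{(1-\xi u)\Delta_s}-\frac{1}{(1-\xi t)^3}\nonumber\\
&-\frac{(1-\xi t-\xi\zeta)^2}{(1-\xi t)\Delta_s^3}+\frac{1}{(1-\xi u)^3}\bigg].
\end{align}
The coefficients of $G=G_0+G_1\zeta+G_2\zeta^2$ are
\begin{align}
G_1&=-\frac{2}{x^3}\big[(1+s^2)\ln s+1-s^2\big],\qquad
G_0=\frac t2G_1+\ln\frac{s(1-t)}{1-u},\\
G_2&=\int_0^1d\xi\,\xi(1-\xi)^2
\left[\frac{1}{(1-\xi u)\Delta_s}-\frac{1}{(1-\xi t)\Delta_s^3}\right].
\end{align}
For soft photons these give $G\to\frac43(\zeta-t)$ and $G_2\to-(3t+u)/30$. The
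same limits follow from expanding $1/x_4x_5$ before the angular integration.

We may now omit an overall phase and the dispersive loop corrections, which
have no T odd effect at this order. The amplitude is
\begin{equation}
{\cal M}=NB\left[1+\beta-(\eta+i\rho)\frac{u(t+\zeta)}{x}
+iu\Big(\frac{\alpha\eta}{2}C(\zeta)+\lambda G(\zeta)\Big)\right],\qquad
\lambda=\frac{2\alpha e_q^2}{1-s^2}.
\label{amp}
\end{equation}

\section{T odd Asymmetries}

Square (\ref{amp}), use (\ref{zeta}), and keep first order in the loop terms and
at most first order in $G_F$. The part odd in $a_n$ is
\begin{equation}
-\frac{N^2g\,a_n}{2t}\big[(\lambda G_1+k_1)X_1+(\lambda G_2+k_2)Y+k_3X_2\big],
\end{equation}
where
\begin{align}
k_1&=-\frac{\rho}{x}+\frac{\alpha\eta}{2}C_1
+\lambda\Big[\beta G_1+\frac{\eta u}{x}(G_0-tG_1)\Big],\nonumber\\
k_2&=\frac{\alpha\eta}{2}C_2+\lambda\Big(\beta-\frac{\eta tu}{x}\Big)G_2,\qquad
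k_3=-\lambda\,\frac{\eta tu^2}{x}\,G_2 .
\end{align}
Parity reverses the $\vec p_i$ and leaves $\hat a$ and $\hat n$ fixed. Charge
conjugation exchanges $1\leftrightarrow2$ and reverses $\hat n$. Each changes
the signs of $\beta$, $\eta$ and $\rho$. The sum over the four helicity
configurations is then $W_{\rm T\,odd}=W_Z+W_P$, with
\begin{align}
W_Z&=2g\,a_n\,\hat a\cdot\left[
\frac{k_1\vec p_1+k_2(u\vec p_1+t\vec p_2-s\vec p_3)+k_3\vec p_2}{t}
+(1\leftrightarrow2)\right],\label{WZ}\\
W_P&=-\lambda g\,a_n\left[\frac{1-u}{t}G_1+2uG_2-(t\leftrightarrow u)\right]
=\lambda g\,a_n\,\frac{t-u}{tu}\,F .\label{WP}
\end{align}
Combining the two $G_2$ terms gives $F=sG_1-2xtu\,J$, where
\begin{equation}
J=\int_0^1\frac{\xi^2(1-\xi)^2\,d\xi}{\Delta_s^2(1-\xi t)(1-\xi u)} .
\end{equation}
By partial fractions,
\begin{align}
F={}&-\frac{2}{x^3}\big[1-s^2+s(3-2s+s^2)\ln s\big]\nonumber\\
&-\frac{2}{tu}\left[s^2\ln s
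-x\,\frac{(1-t)^2\ln(1-t)-(1-u)^2\ln(1-u)}{t-u}\right].
\end{align}
Eqs.~(\ref{WZ}) and (\ref{WP}) are the complete T odd distribution at leading
order. The first violates parity and is even in $\hat a$, so it is present with
unpolarized beams. The second conserves parity and is odd in $\hat a$, so it is
multiplied by $P_e$. From now on $\hat a$ is the electron direction.

The observable of \cite{CGP} is $y=-a_n$, with events counted negatively when
the photon is in the forward hemisphere. Its integral over positive $y$,
relative to the total width, is
\begin{equation}
A_Z=\frac{1}{2\Gamma_\Psi}\int d\Gamma\,\sgn(a_n)\sgn(\hat a\cdot\hat p_3).
\end{equation}
Only the component along $\hat p_3$ of the bracket in (\ref{WZ}) contributes.
At fixed $a_n$ the average of $|\hat a\cdot\hat p_3|$ is
$(2/\pi)\sqrt{1-a_n^2}$. Therefore
\begin{equation}
\frac{1}{\Gamma_\Psi}\frac{d\Gamma}{dy}=3A_Z\,y\sqrt{1-y^2}.
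\label{shape}
\end{equation}
Using $\vec p_1\cdot\hat p_3=(us-t)/2x$, $\vec p_2\cdot\hat p_3=(ts-u)/2x$ and
${\rm Br}=\Gamma_{ll}/\Gamma_\Psi$, we find
\begin{equation}
A_Z={\rm Br}\,\frac{\alpha}{\pi^2}\int dt\,du\;g\,
\frac{(us-t)k_1-2tu(1+s)k_2+(ts-u)k_3}{2xt}.
\label{AZint}
\end{equation}
The integrals are done in the appendix. The result is
\begin{equation}
A_Z={\rm Br}\,\frac{\alpha}{\pi}\left[-\frac{\rho}{30}
+2\alpha e_q^2(\beta c_1+\eta c_2)+\frac{\alpha\eta}{2}c_3\right],
\label{AZ}
\end{equation}
where, with $K$ denoting Catalan's constant,
\begin{align}
c_1&=\frac{25}{4}+\frac K2-\frac{65\pi^2}{96}=0.02544,\nonumber\\
c_2&=\frac{23\pi^2}{96}-\frac{341}{144}-\frac{7K}{8}+\frac76\ln2=0.00374,\\
c_3&=\frac{187\pi^2}{96}-\frac{599}{90}-\frac{272}{15}\ln2=0.00054 .\nonumber
\end{align}
We take $M=3.097$ GeV, ${\rm Br}=0.0596$, $\alpha=1/137.04$ and the low energy
value $\sin^2\theta_W=0.238$ \cite{PDG}. Then $\kappa=1.725\cdot10^{-3}$, and
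for each lepton flavor
\begin{equation}
A_Z=-1.8\cdot10^{-11}.
\end{equation}
Vacuum polarization supplies 70\% of this and the $\beta$ term 29\%. The terms
proportional to $v_l$ supply 1\%.

The calculation of \cite{CGP} provides a check on our sign and normalization.
A constant width amounts to keeping only the first term of (\ref{AZ}), with
$\rho=\eta\Gamma_Z/M_Z$. This reproduces the formula given there, except that
we find the coefficient $16/15$ in place of $11/5$. Two factors account for the
difference exactly. The $\cos^2\theta_1$ term of the function $f$ in \cite{CGP}
should carry one more power of $\sqrt{1-w}$, which gives $8/11$. The logarithm
in the $y$ distribution should be $2\sqrt{1-y^2}$, as in (\ref{shape}), which
gives $2/3$. The physical asymmetry (\ref{AZ}) has a different origin and the
opposite sign, and the similarity in magnitude is accidental.

The parity conserving term is measured by
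\begin{equation}
A_P=\frac{1}{2\Gamma_\Psi}\int d\Gamma\,\sgn(a_n)\sgn(E_1-E_2).
\end{equation}
Since $t-u=2(E_1-E_2)$ and $|a_n|$ averages to $1/2$,
\begin{equation}
A_P=P_e\,{\rm Br}\,\frac{3\alpha^2e_q^2}{8\pi}\,(S_1-S_2).
\end{equation}
The contribution of $sG_1$ to $F$ gives
\begin{equation}
S_1=2\int_0^1ds\,\frac{s^{3/2}G_1}{1+s}=\frac{11\pi^2}{4}+4K-30=0.805 .
\end{equation}
The contribution $S_2$ of $J$ is positive and small. From
$(1-\xi t)(1-\xi u)\ge\Delta_s$ we have
\begin{equation}
S_2\le\int_0^1ds\,\sqrt s\,\frac{-(1+4s+s^2)\ln s-3(1-s^2)}{3x^2(1+s)}
=\frac{13+2K}{3}-\frac{\pi^2}{2}=0.009 .
\end{equation}
Thus, to better than one percent within the model,
\begin{equation}
A_P=1.35\cdot10^{-7}\,P_e .
\end{equation}
With $3.4\cdot10^{12}$ $J/\Psi$ and $P_e=0.8$ this is an excess of
$7\cdot10^5$ events in each lepton flavor. About a tenth of them have photon
energy below 100 MeV. Above that energy the branching ratio in the electron
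channel is $9\cdot10^{-3}$ \cite{PDG}, so the statistical fluctuation is
$1.7\cdot10^5$ events. Before efficiencies and backgrounds, the lowest order
effect is close to four standard deviations.

We turn finally to the charm quark electric dipole moment $d_c$. Under CP the
spin is unchanged, while $\vec p_1\leftrightarrow-\vec p_2$ and
$\vec p_3\to-\vec p_3$. Each of $a_n$, $\hat a\cdot\hat p_3$ and $E_1-E_2$
changes sign, so $A_Z$ and $A_P$ are both CP even. The part of the distribution
that is linear in a CP odd coupling is CP odd. Neglecting the CKM phase, it
follows that $d_c$ contributes to neither asymmetry at first order, whatever
the strong and electroweak corrections. The observable of \cite{CGP} cannot
serve for a linear test of $d_c$.

A suitable CP odd correlation is $a_n\,\hat a\cdot(\vec p_1-\vec p_2)$. With
CP symmetric cuts it has no background from rescattering. Even there, $d_c$ has
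no effect at lowest order in QED. The dipole operator is even under C, so
$J/\Psi\to\gamma\gamma^*$ remains forbidden. Its contribution to
$J/\Psi\to\gamma^*$ is proportional to
$\varepsilon_{\mu\nu\alpha\beta}P^\nu P^\alpha\epsilon^\beta=0$. A nonzero
effect needs a further factor of $\alpha$ or $G_FM^2$, and we have not
calculated it.

\section{Conclusions}

We have obtained the full T odd distribution in $J/\Psi\to\gamma l^+l^-$ at its
leading order. The parity violating asymmetry is generated by electromagnetic
rescattering, and Eq.~(\ref{AZ}) replaces the earlier estimate based on the Z
width. It remains far too small to observe. With a polarized beam the dominant
T odd effect is instead $A_P$, which involves no weak coupling and is near the
statistical reach of a future tau-charm factory. It is linear in the three
photon amplitude of the $J/\Psi$, and so measures the sign of that amplitude
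relative to the leptonic one. Eq.~(\ref{WP}) applies to the $\Upsilon$ with
$e_q=-1/3$.

These are lowest order results, and QCD corrections may be large. The measured
branching ratio of $J/\Psi\to3\gamma$ is $1.2\cdot10^{-5}$, against
$3.2\cdot10^{-5}$ from (\ref{3g}) (see \cite{3gamma} for the corrections). This
suggests a reduction of $A_P$ by a factor near 0.6. In $A_Z$, QCD changes the
color factor of the W term in (\ref{rho}). At order $\alpha_s^2$ it also gives
the axial amplitude a strong phase $\delta_s$, through light hadronic states,
which adds roughly $\eta\delta_s$ to $\rho$. Although suppressed by $v_l$, this
would rival (\ref{AZ}) if $|\delta_s|$ were as large as $0.1$. We have not
calculated these effects or the lepton mass corrections. As in \cite{CGP}, we
have treated the decay alone, without interference with nonresonant $e^+e^-$
annihilation. The CP selection rule for $d_c$ does not depend on any of these
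approximations.

\appendix
\section{Phase space integrals}

Put $t=xv$, $u=x(1-v)$ and $\sigma=\sqrt s$, so that
$g\,dt\,du=x^2\sigma\sqrt{v(1-v)}\,ds\,dv$. We use
\begin{equation}
\int_0^1dv\sqrt{v(1-v)}\,\frac{us-t}{t}=\frac\pi8(3s-1).
\end{equation}
The $\rho$ term of (\ref{AZint}) is then
$\frac{\pi}{16}\rho\int_0^1ds\sqrt s\,(1-3s)=-\pi\rho/30$. The other $v$
integrals follow from $v=\sin^2(\theta/2)$ and the series
\begin{align}
\frac{1}{1-(1-r^2)v}&=\frac1r\Big[1+2\sum_{n\ge1}
\Big(\frac{r-1}{r+1}\Big)^n\cos n\theta\Big],\\
\ln\frac{1-t}{1-u}&=4\sum_{n\ {\rm odd}}\frac{q^n}{n}\cos n\theta,\qquad
q=\frac{1-\sigma}{1+\sigma}.
\end{align}
In the terms containing $G_2$ we change from $\xi$ to $r=\sqrt{\Delta_s}$ and
integrate first over $0<\sigma<r$. With $\ell={\rm artanh}\,r$ and
$\omega=\sigma^2(r^2-\sigma^2)^2$, the required integrals are
\begin{align}
\Phi_0&=\int_0^r\frac{\omega\,d\sigma}{x^3}
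=\tfrac18\big[(15-6r^2-r^4)\ell-15r+r^3\big],\nonumber\\
\Phi_1&=\int_0^r\frac{\omega\,d\sigma}{x^2(1+s)}
=\tfrac14\big[5r-r^3-4(1-r^2)\ell-(1+r^2)^2\arctan r\big],\\
\Phi_2&=\int_0^r\frac{\omega\,d\sigma}{x^2}
=\tfrac52r-\tfrac{13}{6}r^3-\tfrac12(1-r^2)(5-r^2)\ell .\nonumber
\end{align}
The constant $c_1$ is the sum of its $G_1$ and $G_2$ terms,
\begin{align}
\frac1{16}\int_0^1ds\,\frac{\sqrt s\,(3s-1)G_1}{1+s}
&=\frac{15\pi^2}{64}-\frac{11}{4}+\frac K2,\\
\frac12\int_0^1dr\,\frac{(1-r)(1+3r-3r^4-r^5)}{r^5(1+r)^2}\,\Phi_0
&=9-\frac{175\pi^2}{192}.
\end{align}
The constant $c_2$ is the sum of its $G_0-tG_1$ and $G_2$ terms,
\begin{align}
&\int_0^1\frac{s\,d\sigma}{16(1+s)}\Big[\frac{x(3-5s)}{16}G_1+(5s-1)\ln s
+(15s-1)q+\frac{1+s}{3}q^3\Big]\nonumber\\
&\qquad=\frac{7\pi^2}{512}-\frac{7}{36}-\frac{13K}{16}+\frac76\ln2,\\
&-\int_0^1dr\left[\frac{(1-r^2)^2}{64r^5}(8\Phi_1+3\Phi_2)
-\frac{(1-r)^2(1+6r+r^2)}{32r^3(1+r)^4}\,\Phi_2\right]\nonumber\\
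&\qquad=\frac{347\pi^2}{1536}-\frac{313}{144}-\frac{K}{16}.
\end{align}

For $c_3$ it is better to use the invariant mass of the rescattering pair as
the outer variable. In the $(1,3)$ channel put $t=\tau^2$, $u=(1-t)v$ and
$r^2=\Delta_t$, so that $\xi=(1-r^2)/(1-\tau^2)$. The integrals of $1$, $u$ and
$1/x$ with weight $\sqrt{v(1-v)}\,dv/\pi(1-\xi u)$ are
\begin{equation}
m_0=\frac{1}{2(1+r)^2},\quad m_1=\frac{(1-\tau^2)(3+r)}{8(1+r)^3},\quad
m_2=\frac{1}{(1+r)(1+\tau)(1+r\tau)}.
\end{equation}
With $d\mu=4\tau^2(r^2-\tau^2)^2d\tau\,dr/[(1-\tau^2)r^3]$ on $0<\tau<r<1$, this
channel contributes
\begin{align}
&\int d\mu\left[\frac{1-\xi-\xi\tau^2}{2\tau^2}(m_0-m_1)
+\xi(1-\xi)(2m_0-m_1)\right]\nonumber\\
&\qquad=\frac{929}{18}-\frac{736}{15}\ln2-\frac{57\pi^2}{32},\\
&-\int d\mu\,(r^2-2\tau^2\xi^2)\,m_2=\frac{179\pi^2}{48}-59+32\ln2 .
\end{align}
The same substitutions with $t\leftrightarrow u$ give for the $(2,3)$ channel
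\begin{equation}
4\int_0^1d\tau\,\tau^2(1-\tau^2)\int_\tau^1\frac{dr}{r}
\left[\frac{1}{2(1+r)}-m_2\right]=\frac{11}{15}-\frac{16}{15}\ln2 .
\end{equation}
These three terms add up to $c_3$. All the final integrals, including $S_1$ and
the bound on $S_2$, reduce by partial fractions and integration by parts to
elementary ones and to
\begin{equation}
\int_0^1\frac{\ell\,dr}{r}=\frac{\pi^2}{8},\quad
\int_0^1\frac{\ell\,dr}{1+r}=\frac{\pi^2}{24},\quad
\int_0^1\frac{\ln(1+r)}{r}dr=\frac{\pi^2}{12},\quad
\int_0^1\frac{\arctan r}{r}dr=K .
\end{equation}

\begin{thebibliography}{99}
\bibitem{STCF} M.~Achasov et al., arXiv:2303.15790;
A.~A.~Petrov and Y.~Zheng, arXiv:2603.26879.
\bibitem{CGP} L.~Clavelli, T.~Gajdosik and I.~Perevalova, hep-ph/0110076.
\bibitem{Ma} J.~P.~Ma, R.~G.~Ping and B.~S.~Zou, hep-ph/0311012.
\bibitem{HH} Z.-G.~He and X.-D.~Huang, arXiv:2608.23439.
\bibitem{BLMN} W.~Bernreuther, U.~L\"ow, J.~P.~Ma and O.~Nachtmann,
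Z.~Phys.\ C{\bf 41}, 143 (1988).
\bibitem{GH} S.~Gardner and D.~He, arXiv:1202.5239.
\bibitem{KS} J.~G.~K\"orner and G.~Schuler, Z.~Phys.\ C{\bf 26}, 559 (1985).
\bibitem{BDS} A.~Brandenburg, L.~Dixon and Y.~Shadmi, hep-ph/9505355,
appendix I.
\bibitem{CSM} J.~H.~K\"uhn, J.~Kaplan and E.~Safiani,
Nucl.~Phys.\ B{\bf 157}, 125 (1979).
\bibitem{OP} A.~Ore and J.~L.~Powell, Phys.~Rev.\ {\bf 75}, 1696 (1949).
For helicity amplitudes see G.~S.~Adkins, hep-ph/0506213.
\bibitem{Bardin} D.~Yu.~Bardin, A.~Leike, T.~Riemann and M.~Sachwitz,
Phys.~Lett.\ B{\bf 206}, 539 (1988).
\bibitem{CW} S.~Caron-Huot and M.~Wilhelm, arXiv:1607.06448. The spinor
rotation is due to B.~I.~Zwiebel, arXiv:1111.0083.
\bibitem{Catani} S.~Catani, Phys.~Lett.\ B{\bf 427}, 161 (1998).
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group),
Phys.~Rev.\ D{\bf 110}, 030001 (2024).
\bibitem{3gamma} F.~Feng, Y.~Jia and W.-L.~Sang, arXiv:1210.6337;
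C.~Zeng et al., arXiv:2603.26199.
\end{thebibliography}
\end{document}
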